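# How Real and Complex Arrangements Differ in Cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ziegler found two arrangements of four planes in $\mathbb R^4$ with the same intersection lattice and different cohomology algebras. We prove the following for $2$-arrangements with an arbitrary lattice.

(a) The integral cohomology algebra, as a lift of the combinatorial algebra mod $2$, is classified by the minors consisting of four planes in $\mathbb R^4$.

(b) It is isomorphic to an Orlik–Solomon algebra if and only if no minor is of Ziegler's type.

(c) A minor of that type prevents it from being the cohomology of a smooth complex variety whose compactifications have $b_1=0$. This hypothesis cannot be dropped.

(d) The largest number of algebras on one lattice with $n$ atoms is $2^{n^3-\Theta(n^2\log n)}$. We also find the leading term of the exponent in every dimension.

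## 1. Introduction

Let $\mathcal B=\{H_1,\dots,H_n\}$ be a *$2$-arrangement* in $\mathbb R^{2d}$, that is, a set of linear subspaces of codimension $2$ all of whose intersections have even codimension [GM]. We assume $\bigcap\mathcal B=\{0\}$ and write $C_{\mathcal B}$ for the complement. The intersection lattice $L$ defines a matroid of rank $d$ on $E=\{1,\dots,n\}$. We call $\mathcal B$ *generic* if this matroid is $U_{d,n}$. Isomorphisms of algebras are always graded.

For a complex arrangement, $H^*(C_{\mathcal B};\mathbb Z)$ is the Orlik–Solomon algebra of $L$ [OS]. For $2$-arrangements this remains true mod $2$ [BZ], so two arrangements with the same lattice have canonically isomorphic algebras mod $2$. It fails over the integers.

**Theorem 1.1** [Z]. *The complement of the planes $w=0$, $z=0$, $z=w$, $z=2\bar w$ in $\mathbb C^2$ does not have the cohomology algebra of the complement of four complex lines through $0$.*

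Ziegler also computed the algebra from equations for $\mathcal B$; see de Longueville & Schultz [LS] for a general product formula. Matei & Suciu classified the algebras for $n\le6$ planes in $\mathbb R^4$ [MS2], and found $e^{\Omega(\sqrt n)}$ homotopy types for $n$ planes [MS1]. Here we determine, in all dimensions, when the phenomenon of Theorem 1.1 occurs and how large it can be.

Choose for each $H_a$ a *frame* $\ell_a$, a pair of linear forms defining it. For a $d$-set $S\subseteq E$ put
$$\chi(S)=\operatorname{sign}\det(\ell_a:a\in S).$$
This is independent of the order of $S$, and it is non-zero exactly for bases. Other choices of frames and coordinates give the *reorientations* $s_0\chi(S)\prod_{a\in S}s_a$, with all $s_i=\pm1$.

A *minor* consists of a $(d-2)$-set $J$ and four further elements, say $1,2,3,4$, any two of which complete $J$ to a basis. These cut out four transversal planes in the $4$-space $\bigcap_{j\in J}H_j$. With $\chi_{ab}=\chi(J+a+b)$, the *type* of the minor is
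$$(\chi_{12}\chi_{34}:\chi_{13}\chi_{24}:\chi_{14}\chi_{23}).$$
It is invariant under reorientation. Complex lines have type $(1:1:1)$. The other three types arise by labeling the planes of Theorem 1.1, and we call minors of these types *Ziegler minors*.

**Theorem 1.2.** *For $2$-arrangements $\mathcal B,\mathcal B'$ with the same lattice the following are equivalent.*

(a) *Some isomorphism $H^*(C_{\mathcal B};\mathbb Z)\cong H^*(C_{\mathcal B'};\mathbb Z)$ reduces to the canonical one mod $2$.*

(b) *Corresponding minors have the same type.*

(c) *$\chi'$ is a reorientation of $\chi$.*

The condition mod $2$ is necessary (Example 3.2). No such condition is needed for the comparison with complex geometry.

**Theorem 1.3.** *Let $\Bbbk$ be a field of characteristic $\ne2$. Then $H^*(C_{\mathcal B};\Bbbk)$ is isomorphic to the Orlik–Solomon algebra of some geometric lattice if and only if $\mathcal B$ has no Ziegler minor. In that case $H^*(C_{\mathcal B};\mathbb Z)$ is the Orlik–Solomon algebra of $L$.*

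**Theorem 1.4.** *For a $2$-arrangement $\mathcal B$ the following are equivalent.*

(a) *$H^*(C_{\mathcal B};\mathbb Q)\cong H^*(X;\mathbb Q)$ for a smooth complex quasi-projective variety $X$ that has a smooth compactification with $b_1=0$.*

(b) *$\mathcal B$ has no Ziegler minor, and $L$ is the lattice of a complex arrangement.*

Condition (a) admits the complement of any proper algebraic subset of $\mathbb C^N$ or $\mathbb{CP}^N$. For arbitrary smooth varieties the equivalence is false (Theorem 4.1).

Finally, let $N(n,d)$ be the number of isomorphism classes of algebras $H^*(C_{\mathcal B};\mathbb Z)$ for $n$ subspaces in $\mathbb R^{2d}$. Let $G(n,d)$ be the number that occur for the single lattice of $U_{d,n}$. Minors exist only for $2\le d\le n-2$, so outside this range the lattice determines the algebra.

**Theorem 1.5.** *As $n\to\infty$, uniformly for $2\le d\le n-2$, both $\log G(n,d)$ and $\log N(n,d)$ are asymptotic to*
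$$\Phi(n,d)=4(d-1)(n-d-1)\log\Big(\tfrac1n\tbinom nd\Big)-n\log n .$$
*Moreover, both $G(n,\lfloor n/2\rfloor)$ and $\sum_dN(n,d)$ are $2^{n^3-\Theta(n^2\log n)}$.*

Section 2 recalls the presentation of the algebra. Theorems 1.2 and 1.3 are proved in Section 3, Theorem 1.4 in Section 4, and Theorem 1.5 in Sections 5–7.

## 2. The cohomology algebra

Let $\Lambda$ be the exterior algebra over $\mathbb Z$ on the $e_a$, $a\in E$, with monomials $e_S$. For a vector $x=(x_a)$, let $\iota_x$ be the derivation of degree $-1$ with $\iota_xe_a=x_a$.

For a circuit $C$, choose a set $J$ disjoint from $C$ such that the sets $C-a+J$, $a\in C$, are bases. Put
$$\varepsilon^C_a=\chi(C-a+J)\quad(a\in C),\qquad r_C=\iota_{\varepsilon^C}e_C .$$
By Cramer's rule, the $\varepsilon^C_a$ are, up to a common sign, the signs of the determinants of the $2\times2$ coefficients in the linear dependency among the frames of $C$. So the known presentation reads as follows.

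**Theorem 2.1** [BZ], [Z, Thm. 4.1], [LS]. *We have $H^*(C_{\mathcal B};\mathbb Z)=\Lambda/I$, where $I$ is generated by the $r_C$. For any linear order on $E$, the monomials containing no broken circuit $C-\min C$ form a $\mathbb Z$-basis.*

The Orlik–Solomon algebra has the same presentation and basis, with all $\varepsilon^C_a=1$. We will use two simple consequences.

- Put a subset $T$ first in the order. Then one sees that the relations among the $e_a$, $a\in T$, are generated by the $r_C$ with $C\subseteq T$. In particular, $e_S\in I$ exactly if $S$ is dependent.
- Any two bases are connected by single exchanges. Hence the vectors $\pm\varepsilon^C$ determine $\pm\chi$, and $\chi$ is constant on bases if every $\varepsilon^C$ is constant.

**Lemma 2.2.** *Over any field, $\iota_xr_C\in I$ if and only if $x|_C$ is a multiple of $\varepsilon^C$. If the matroid is connected and this holds for all $C$, then $x$ is a multiple of a vector with entries $\pm1$, and it is determined by any one entry.*

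**Proof.** The element $\iota_x\iota_{\varepsilon^C}e_C$ has degree $|C|-2$, in which there are no relations among the $e_a$, $a\in C$. It is zero exactly if $x|_C$ and $\varepsilon^C$ are proportional. In a connected matroid, any two elements lie in a common circuit. ∎

Given a basis $R$, we may choose coordinates in which the frames are the block columns of a matrix $[\,\mathbf 1\mid W\,]$. Here $W$ has $2\times2$ blocks $W_{ij}$, indexed by $i\in R$ and $j\notin R$. Then
$$\chi(R-P+Q)=\operatorname{sign}\det W[P,Q].$$
Since all ranks are even, each block is zero or invertible.

## 3. Minors of 2-arrangements

A *square* is a set of four bases $J+a+b$ with $a\in\{1,2\}$ and $b\in\{3,4\}$, for four distinct elements that we call $1,2,3,4$.

If $J+1+2$ is not a basis, then on $\bigcap_{j\in J}H_j$ the frames $\ell_1,\ell_2$ differ by an invertible $2\times2$ matrix. The product of $\chi$ over the square is then $1$. The same holds if $J+3+4$ is not a basis. In the remaining case the square lies in a minor, whose type determines the product.

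The next lemma is a case of Wenzel's theorem on cross ratios and the inner Tutte group [Wen]. We give a proof by pivoting, in the manner of Gerards [G].

**Lemma 3.1.** *Let $\psi=\chi$, or let $\psi=\chi\chi'$ for two arrangements with the same lattice. If $\psi$ has product $1$ on every square, then $\psi(S)=s_0\prod_{a\in S}s_a$ on all bases, for suitable signs $s_i$.*

**Proof.** For a basis $R$, consider the bipartite graph of non-zero blocks $W_{ij}$. Give the edge $ij$ the sign $\psi(R)\psi(R-i+j)$. This is the sign of $\det W_{ij}$, respectively of $\det W_{ij}\det W'_{ij}$.

Suppose some cycle has negative product, and take a shortest one over all $R$. It is chordless. By the hypothesis on squares, it has length greater than $4$. Let $i',j,i,j'$ be consecutive vertices on it, and pass to the basis $R-i+j$. Among the blocks indexed by the remaining vertices of the cycle, only $W_{i'j'}$ changes, from $0$ to $-W_{i'j}W_{ij}^{-1}W_{ij'}$. This gives a shorter negative cycle, a contradiction.

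So all cycles are positive. After multiplying $\psi$ by a function $s_0\prod s_a$, we may assume that $\psi=1$ on $R$ and on all bases $R-i+j$.

Let $S$ be a basis with $|S\setminus R|\ge2$. Two exchanges lead from $S=J+j+j'$ to a basis $J+i+i'$, where $j,j'\notin R$ and $i,i'\in R$. By symmetric exchange we may assume that $J+j+i$ and $J+j'+i'$ are bases. Thus $S$ lies in a square whose other members are closer to $R$, and $\psi(S)=1$ by induction. ∎

**Proof of Theorem 1.2.** Lemma 3.1 gives (b)⇒(c), and the converse is clear. For (c)⇒(a) use $e_a\mapsto s_ae_a$.

For (a)⇒(c) we measure the failure of $\partial=\iota_{(1,\dots,1)}$ to preserve $I$. Let $\delta^C$ be the indicator vector of the negative entries of $\varepsilon^C$. On $C$ we have $(1,\dots,1)=\varepsilon^C+2\delta^C$, so
$$\partial r_C=2\iota_{\delta^C}r_C .$$
Hence $\partial I\subseteq I+2\Lambda$. Let a bar denote reduction mod $2$. As $\Lambda/I$ is torsion-free, $r\mapsto\frac12[\partial r]$ induces a linear map
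$$\beta:\bar I\to\bar\Lambda/\bar I,\qquad\beta(\bar r_C)=\iota_{\delta^C}\bar r_C .$$
Define $\beta'$ likewise for $\mathcal B'$. Note that $\bar I'=\bar I$ and $\bar r'_C=\bar r_C$.

An isomorphism as in (a) comes from an automorphism $g$ of $\Lambda$ with $gI=I'$ and $\bar g=\mathrm{id}$. Then $g^{-1}\partial g=\partial+2\iota_v$ for some $v\in\mathbb Z^E$, and therefore $\beta'=\beta+\iota_v$. Evaluate this on $\bar r_C$ and apply Lemma 2.2 over $\mathbb F_2$. We find that $\delta'^C+\delta^C+v$ is constant mod $2$ on $C$.

After reorienting the $H_a$ with $v_a$ odd, we thus have $\varepsilon'^C=\pm\varepsilon^C$ for all $C$. Hence $\chi'=\pm\chi$. ∎

**Proof of Theorem 1.3.** If there is no Ziegler minor, Lemma 3.1 lets us make $\chi=1$ on all bases. Theorem 2.1 then gives the Orlik–Solomon algebra of $L$.

For the converse we compare two invariants of the algebra.

The first is the multiplicity of $-1$ as a root of the Hilbert polynomial. It equals the number of components of the matroid, because the beta invariant of a connected matroid is non-zero [C].

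The second is the dimension of the space of derivations of degree $-1$. By Lemma 2.2, each component contributes at most $1$ to it. As the characteristic is not $2$, a component contributes $1$ exactly if it can be reoriented so that all its $\varepsilon^C$ are constant.

For an Orlik–Solomon algebra the two invariants agree. If they agree for $\mathcal B$, then some reorientation of $\chi$ is constant on bases, and there is no Ziegler minor. ∎

**Example 3.2.** We use a parallel connection, as in [EF]. Let $\mathcal B_0$ be given by $\ell_a=z-a\bar w$ for $a=1,2$ and $\ell_a=z-aw$ for $a=3,4,5$. The only negative sign is $\chi_{12}$.

Form $\mathcal B_p$ in $\mathbb C^3$ by adding $t=0$ and $t=\ell_p$. The coordinate $t/\ell_p$ shows that its complement is homeomorphic to $C_{\mathcal B_0}\times(\mathbb C\setminus\{0,1\})$ for every $p$.

The lattices of $\mathcal B_1$ and $\mathcal B_5$ are isomorphic. Every isomorphism between them matches the points $p$, and also the pairs of new subspaces. The other four subspaces cut out a Ziegler minor on each new subspace for $p=5$, but not for $p=1$. So no lattice isomorphism preserves the types, although the algebras are isomorphic.

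## 4. Algebraic varieties

**Proof of Theorem 1.4.** If (b) holds, Theorem 1.3 lets us take for $X$ the complement of a complex arrangement with lattice $L$. Now assume (a).

*Realizing the lattice.* Choose a smooth projective compactification of $X$ with normal crossing boundary. Since it has $b_1=0$, residues identify $H^1(X;\mathbb Q)$ with the homologically trivial rational divisors supported on the boundary. Each of these has a principal multiple. After a common rescaling, the $e_a$ therefore correspond to the classes of forms $\frac1{2\pi i}d\log f_a$, with $f_a$ a unit on $X$.

Logarithmic forms inject into cohomology [D, 3.2.13–14]. So the relations among these *forms* are exactly $I\otimes\mathbb C$. In particular, at a general point of $X$ the covectors $d\log f_a$ realize the matroid over $\mathbb C$.

*Restricting to a minor.* Take a minor $(J;1,2,3,4)$. The restriction of the matroid to $J\cup\{1,2,3,4\}$ has corank $2$. It consists of coloops and one connected component $T\supseteq\{1,2,3,4\}$ of corank $2$. The sets $T\setminus C$, for the circuits $C\subseteq T$, partition $T$: they are the parallel classes of the dual matroid.

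Let $Y\subseteq(\mathbb C^*)^T$ be a smooth dense open part of the image of $(f_a)_{a\in T}$ on which the coordinate forms realize the matroid on $T$. It has codimension $2$, and an invariant form vanishes on $Y$ exactly if it lies in $I\otimes\mathbb C$. We use logarithmic coordinates, so tangent spaces are subspaces of $\mathbb C^T$.

Fix $y\in Y$. For a conormal covector $\lambda$ at $y$, let $h_\lambda$ be the restriction to $T_yY$ of the Hessian of a function $F$ with $F|_Y=0$ and $d_yF=\lambda$. This is independent of $F$ and linear in $\lambda$. So $\det h_\lambda$ is a binary form of degree $|T|-2$.

For a circuit $C\subseteq T$, the projection of $Y$ to the coordinates in $C$ is locally a smooth hypersurface. The form $r_C=\iota_{\varepsilon^C}e_C$ vanishes on it, which says that $\varepsilon^C$ is everywhere tangent to it. Hence it has a local equation $F$ that is constant along $\varepsilon^C$.

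As a function on $\mathbb C^T$, this $F$ is constant along a subspace of dimension $|T\setminus C|+1$. That subspace lies in $\ker d_yF$, in which $T_yY$ is a hyperplane. So for $\lambda=d_yF$ the form $h_\lambda$ has corank at least $|T\setminus C|$.

The covector $d_yF$ has support $C$, so different circuits give non-proportional covectors. Thus $\det h_\lambda$ has at least $|T|$ zeros, counted with multiplicity, and it vanishes identically.

*Finding a derivation.* Consider the map $\gamma(y,\lambda)=\lambda$ on the conormal bundle of $Y$. The kernel of $d\gamma$ is $\ker h_\lambda\ne0$. We conclude with a version for tori of a theorem of Weissauer on abelian varieties [Wei].

Let $\Gamma$ be the closure of the image of $\gamma$. The conormal bundle is Lagrangian, so at a general point
$$\ker d\gamma=(\operatorname{im}d\gamma)^\perp=(T_\lambda\Gamma)^\perp .$$
A general fibre of $\gamma$ is therefore an algebraic subvariety of the torus with constant tangent space $(T_\lambda\Gamma)^\perp$. Its components are open in cosets of a subtorus. There are only countably many subtori, so this space is the same for all general $\lambda$.

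Let $x\neq0$ belong to it. Since $\Gamma$ is a cone, $\lambda\in T_\lambda\Gamma$. Hence every conormal covector kills $x$, so $x$ is everywhere tangent to $Y$.

It follows that $\iota_xr_C$ vanishes on $Y$, and so lies in $I\otimes\mathbb C$, for all $C\subseteq T$. By Lemma 2.2 we can reorient so that all these $\varepsilon^C$ are constant. The minor then has type $(1:1:1)$. ∎

**Theorem 4.1.** *There is a generic arrangement of six subspaces in $\mathbb R^8$ that has a Ziegler minor, and whose rational cohomology algebra is that of a smooth quasi-projective fourfold.*

**Proof.** Take the planes $z=a\bar w$ $(a=1,2,3)$ and $z=aw$ $(a=4,5,6)$. Their signs are $l_{ab}=-1$ for $a,b\le3$, and $l_{ab}=1$ otherwise. Replacing their matrix $[\,\mathbf 1\mid W\,]$ by $[\,W^T\mid\mathbf 1\,]$ gives a generic arrangement in $\mathbb R^8$ with $\chi(E-a-b)=l_{ab}$. It has the Ziegler minor $(\{3,6\};1,2,4,5)$.

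Let $\xi_a$ be the basis dual to the $e_a$, and put $p=\xi_1+\xi_2+\xi_3$ and $q=\xi_4+\xi_5+\xi_6$. Up to sign, $r_{E-a}$ is the contraction of $e_E$ with $\xi_a\wedge(q-p)$ for $a\le3$, and with $\xi_a\wedge(q+p)$ for $a\ge4$.

Let $\alpha_1,\alpha_2,\beta_1,\beta_2,u,v$ be dual to $\xi_1,\xi_2,\xi_4,\xi_5,q+p,q-p$. Over $\mathbb Q$ the ideal $I$ is then generated by
$$\alpha_1\alpha_2\beta_1\beta_2,\qquad\alpha_i\beta_1\beta_2u,\qquad\alpha_1\alpha_2\beta_iv\qquad(i=1,2).\tag{$*$}$$

Let $\Sigma$ be an elliptic curve and $\tau$ a point of order $2$. Let $\varphi$ be a function with divisor $2(\tau)-2(0)$. Put
$$X_0=(\Sigma^2\setminus\{(0,0)\})\times(\mathbb C^*)^2,$$
with coordinates $(s_1,s_2,t_1,t_2)$. Its cohomology is generated by classes $\alpha_i,\beta_i,u,v$ from the four factors, subject to the first relation in $(*)$.

The divisors $D_1=\{s_2=0\}$ and $D_2=\{s_1=0\}$ are disjoint in $X_0$. Let $Z_i\subset D_i$ be the smooth closed hypersurface $t_i=\varphi(s_i)$. It is isomorphic to $(\Sigma\setminus\{0,\tau\})\times\mathbb C^*$.

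Let $X$ be obtained by blowing up $Z=Z_1\cup Z_2$ and removing the strict transform of $D=D_1\cup D_2$. The map $X\to X_0$ is an isomorphism outside $D$. The pullback of $D$ is a reduced smooth divisor, an affine line bundle over $Z$. Comparing the two Gysin sequences gives an exact sequence
$$\cdots\to H^{k-2}(D)\to H^{k-2}(Z)\oplus H^k(X_0)\to H^k(X)\to\cdots .$$

The restriction $H^*(D)\to H^*(Z)$ is onto. Its kernel has the basis $\alpha_iu,\alpha_iuv$ on $D_1$ and $\beta_iv,\beta_iuv$ on $D_2$. The Gysin map multiplies these by $\beta_1\beta_2$ and $\alpha_1\alpha_2$, respectively, and the eight products are independent in $H^*(X_0)$.

So $H^*(X)$ is the quotient of $H^*(X_0)$ by these products. This is the algebra presented by $(*)$. ∎

## 5. Counting algebras

It suffices to prove the asymptotic formula of Theorem 1.5 along a subsequence of any given sequence of pairs $(n,d)$. Put $k=\min(d,n-d)$.

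If $\chi$ belongs to $[\,\mathbf 1\mid W\,]$, then $\chi^*(S)=\chi(E\setminus S)$ belongs to $[\,W^T\mid\mathbf 1\,]$. The frames of this dual matrix have rank $2$ or $0$.

**Proposition 5.1.** *We have $\log N(n,d)\le(1+o(1))\Phi(n,d)$, and $\sum_dN(n,d)\le2^{n^3-\Omega(n^2\log n)}$.*

**Proof.** We follow Goodman & Pollack [GP] and Alon [A]. By Warren's theorem [Wa], $m\ge s$ real polynomials of degree at most $D$ in $s$ variables have at most $(8eDm/s)^s$ sign patterns, zeros allowed.

After relabeling, the first $d$ elements form a basis. The determinants defining $\chi$ have degree at most $2k$ in the $4d(n-d)$ entries of $W$. So for $k\ge3$ and large $n$,
$$N(n,d)\le\Big(\tfrac{8e}n\tbinom nd\Big)^{4d(n-d)} .$$
This gives the first assertion if $k\to\infty$. It also gives the second, since $N(n,d)\le3^{n^2}$ for $k\le2$.

Now let $k$ be fixed. Up to relabeling and reorientation, $\chi$ or $\chi^*$ is determined by the $t\le n$ distinct planes in $\mathbb R^{2k}$ spanned by its frames, together with their multiplicities. There are at most $2^n$ choices of multiplicities.

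After a generic linear map, the planes lie in the standard chart $\mathbb R^{4(k-1)}$ of the Grassmannian and have distinct first coordinates. The determinants and the differences of first coordinates together have at most $O(t)^{4(k-1)^2t}$ sign patterns. The symmetric group acts freely on the patterns in which no difference vanishes, so we may divide by $t!$. Summing over $t$ gives
$$N(n,d)\le e^{O(n)}n^{(4(k-1)^2-1)n},$$
as required. ∎

**Lemma 5.2.** $G(n,d)=G(n,n-d)$.

**Proof.** The algebra of a generic arrangement is $\Lambda^{<d}\oplus\Lambda^d/I^d$. Its isomorphism class thus corresponds to the $GL_n(\mathbb Z)$-orbit of $I^d$.

Let $V$ be spanned by the $e_a-e_b$. Then $I^d$ is the image of $\Lambda^dV$ under $e_S\mapsto\chi(S)e_S$. Under the wedge pairing, the annihilator of $\Lambda^dV$ is $\Lambda^{n-d}V$. Hence the annihilator of $I^d(\chi)$ is $I^{n-d}(\chi^*)$, and the orbits correspond. ∎

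It remains to bound $G(n,d)$ from below when $cn\le d\le n/2$ for a fixed $c>0$, and when $d=o(n)$.

## 6. Large dimension

**Proposition 6.1.** *For $cn\le d\le n/2$,*
$$\log G(n,d)\ge4d(n-d)\log\tbinom nd-O(n^2\log n).$$

Call a $k\times k$ pattern of matrix positions *good* if it has no empty $s\times(k-s)$ submatrix with $0<s<k$. Fill a good pattern with independent variables. By theorems of Frobenius and König, the determinant is irreducible and all cofactors are non-zero [BR, Chs. 4 and 9].

**Proof.** Let $k$ now index the largest term of $\binom nd=\sum_k\binom dk\binom{n-d}k$. Then $k=d(n-d)/n+O(1)$, so $k$, $d-k$ and $n-d-k$ are all of order $n$.

*A sparse matrix.* Take $d$ rows and $n-d-3$ columns, including a row $0$ and a column $0$. Put each position into a pattern $\Pi$ independently, with probability $20(\ln n)/k$.

Call $(i,j)$ *free* if $i,j\ne0$ and none of $(i,j),(i,0),(0,j)$ is in $\Pi$. A pair $(P,Q)$ of $k$ rows and $k$ columns is *admissible* for $(i,j)$ if $0\in P\not\ni i$, $0\in Q\not\ni j$, and $\Pi$ misses both $\{i\}\times Q$ and $P\times\{j\}$.

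With probability tending to $1$, every row and column contains $O(\log n)$ positions of $\Pi$. In that case there are $d(n-d)-O(n\log n)$ free positions. Each has at least
$$\binom{d-O(\log n)}{k-1}\binom{n-d-O(\log n)}{k-1}\ge\binom nd\,n^{-O(1)}$$
admissible pairs.

The probability that $\Pi$ is not good on a given $P\times Q$ is at most $2\sum_{s\ge1}n^{2s}n^{-10s}=O(n^{-8})$. This remains true after conditioning on a row $i\notin P$ and a column $j\notin Q$. By Markov's inequality and a union bound over $(i,j)$, we can fix $\Pi$ so that, in addition, at least half of the admissible pairs of every free position are good.

Let $Z$ be a real matrix with support $\Pi$ and algebraically independent non-zero entries. For a good pair put
$$z_{PQ}=(Z[P,Q]^{-1})_{00}\ne0 .$$
As a rational function in lowest terms, this has denominator $\det Z[P,Q]$, which determines $P$ and $Q$. So the numbers $z_{PQ}$ are distinct.

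*The arrangements.* Let $U_1,\dots,U_4$ be the $2\times2$ matrix units. Replace column $0$ by four copies $0_1,\dots,0_4$, and start from the block matrix with blocks $Z_{ij}\mathbf 1$. At the positions outside $\Pi$, for $i,j\ne0$, replace the zero blocks by
$$W_{i0_t}=\epsilon U_t,\qquad W_{0j}=\epsilon\mathbf 1,\qquad W_{ij}=\epsilon^2Y_{ij},$$
where the $Y_{ij}$ are invertible $2\times2$ matrices.

Let $(P,Q)$ be good and admissible for a free position $(i,j)$. Let $Q_t$ be $Q$ with $0$ replaced by $0_t$. A Schur complement gives
$$\det W[P+i,Q_t+j]=\epsilon^4(\det Z[P,Q])^2\det(Y_{ij}-z_{PQ}U_t)+O(\epsilon^5).$$
Since $U_t$ has rank one,
$$\det(Y-zU_t)=\det Y\cdot\big(1-z\operatorname{tr}(Y^{-1}U_t)\big).$$

The four traces are the entries of $Y^{-1}$. If $(i,j)$ has $m$ good admissible pairs, each entry can be placed independently in any of the $m+1$ intervals cut out by the numbers $1/z_{PQ}$. Allowing for the common factor $\det Y$, the choice of $Y_{ij}$ gives at least $m^4/2$ sign patterns.

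These choices are independent for different free positions. For small $\epsilon$, and after a perturbation that makes the arrangements generic, we obtain at least
$$\Big(\tbinom nd\,n^{-O(1)}\Big)^{4d(n-d)-O(n\log n)}$$
different functions $\chi$.

Finally, the algebra over $\mathbb F_3$ together with the basis $(e_a)$ determines $\pm\chi$. So at most $2\cdot3^{n^2}$ of these functions share one algebra. ∎

## 7. Small dimension

For $d=o(n)$ we insert subspaces into the cells of a grid, a method used in [GP] and by Sauermann [S]. The factor $3^{n^2}$ may now be too large, so we must also recover the signs from the algebra more economically. We regard frames as pairs of vectors in $\mathbb R^{2d}$.

**Lemma 7.1.** *There are a frame $p$, at most $12d$ frames called centres, and $(d-1)$-sets $S_1,\dots,S_{4(d-1)}$ covering the centres, such that:*

- *each matrix $(S_\nu,p)$ has corank one;*
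- *the differentials of the $\det(S_\nu,p)$ with respect to $p$ are linearly independent;*
- *the differential of $\det(S_\nu,p)$ with respect to each member of $S_\nu$ is non-zero.*

**Proof.** Take a basis $a_0,\dots,a_{d-1}$ of $\mathbb R^d$. Put $q=a_1+\dots+a_{d-1}$ and $T_0=\{a_1,\dots,a_{d-1}\}$. For $1\le i\le d-2$, obtain $T_i$ by replacing $a_i,a_{i+1}$ with $a_i+a_0,\ a_{i+1}-a_0$. Each $T_i$ is independent and has sum $q$. The equations of their spans,
$$\phi_0=a_0^*,\qquad\phi_i=a_0^*-a_i^*+a_{i+1}^*,$$
are independent.

In $\mathbb R^d\oplus\mathbb R^d$ put $p=((q,0),(0,q))$. To each vector $u\in\bigcup T_i$ assign a centre $((u,0),(0,u'))$ with $u'$ generic. The matrix formed by $p$ and the centres from $T_i$ has corank one, and its dependency involves exactly the first vectors of all its frames. So the differential of its determinant with respect to any of its frames $(v_1,v_2)$ is a non-zero multiple of $(\phi_i,0)(dv_1)$.

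Exchanging the roles of the two summands gives $d-1$ sets with differentials $(0,\phi_i)(dv_2)$ at $p$. Now apply to all these centres a linear map that swaps the two vectors of $p$ and is the identity modulo their span. This gives further sets, with differentials $(\phi_i,0)(dv_2)$ and $(0,\phi_i)(dv_1)$ at $p$. ∎

Let $A$ be the algebra over $\mathbb F_3$ of a generic arrangement. For $K\subseteq E$ with $|K|\ge d$, let $V$ be the span of the $e_k$, $k\in K$, and let $V^d\subseteq A^d$ be the span of their $d$-fold products. For $u\in A^1$ put
$$I_V(u)=\{\alpha\in\Lambda^{d-1}V:\alpha u\in V^d\}.$$
For $j\notin K$, let $I_j$ be the span of the elements
$$\sum_i(-1)^i\chi(T-t_i+j)\,e_{T-t_i},\qquad T=\{t_1,\dots,t_d\}\subseteq K.$$

**Lemma 7.2.** *The $I_j$ all have the same dimension, and*
$$I_V\Big(\sum u_je_j\Big)=\bigcap_{j\notin K,\ u_j\ne0}I_j .$$

**Proof.** Fix $o\in K$. By Theorem 2.1, the $e_S$ with $o\in S$ and $|S|=d$ form a basis of $A^d$, and those with $S\subseteq K$ span $V^d$. The relations $r_{T+j}$ show that $I_je_j\subseteq V^d$.

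The monomials $e_S$ with $o\in S\subseteq K$ and $|S|=d-1$ span $\Lambda^{d-1}V/I_j$. The products $e_Se_j$, over all such $S$ and all $j\notin K$, are independent modulo $V^d$. Both assertions follow. ∎

**Proposition 7.3.** *If $2\le d=o(n)$, then $\log G(n,d)\ge(1-o(1))\Phi(n,d)$.*

**Proof.** In this range $(d-1)^2\log(n/d)\ge(1-o(1))\log n$, and
$$\Phi\sim n\big(4(d-1)^2\log(n/d)-\log n\big).$$
Hence errors of size $O(dn)+o(n\log n)$ are negligible. Put $m=\lfloor(n/d)/\log(n/d)\rfloor$, and start from Lemma 7.1.

*Markers.* No centre spans the plane of $p$, so this plane contains a vector $w$ that lies in the plane of no centre. Extend $w$ generically to $d-1$ frames $J_0+b$, with $w$ the first vector of $b$. Then $(J_0+b,p)$ has corank one, while $(J_0+b,c)$ is invertible for each centre $c$.

Move $w$ slightly to either side of the hyperplane spanned by $J_0,b,p$. This gives frames $b_+,b_-$ for which
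$$\det(J_0+b_+,h)\,\det(J_0+b_-,h)\tag{$**$}$$
is negative for $h$ in a closed ball $\Omega$ around $p$, and positive near every centre. Put $K_0=J_0+b_++b_-$.

*The grid.* Replace each centre $c$ by a cluster of $m$ frames $c+\epsilon w_{c,t}$, with the $w_{c,t}$ generic. Choose one frame from each cluster of $S_\nu$. Their determinant with $p+\epsilon\eta$ is
$$\epsilon(\lambda_\nu(\eta)+\mu)+O(\epsilon^2).$$
By Lemma 7.1 the linear forms $\lambda_\nu$ are independent, and the $m^{d-1}$ choices give distinct constants $\mu$.

Fix a small $\epsilon$. Let $K$ consist of $K_0$ and the clusters, perturbed to be generic. Then $|K|=o(n)$. Let $\mathcal P$ be the set of nowhere zero sign vectors
$$\big(\operatorname{sign}\det(S,h)\big)_{S\subseteq K,\ |S|=d-1},\qquad h\in\operatorname{int}\Omega .$$
The grid shows that $|\mathcal P|\ge m^{4(d-1)^2}$.

*Probes.* Choose a representative of each cluster. For $k$ in a cluster, choose a set $S_\nu$ containing its centre. Let $J_k$ consist of the representatives of the other $d-2$ clusters of $S_\nu$.

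The polynomial $\det(J_k+k,h)$ changes sign in $\Omega$. The polynomials $\det(S,h)$ are pairwise non-proportional irreducible quadrics in $h$. So there are two members of $\mathcal P$ that differ only at $J_k+k$. Fix two such members and call them the *probes* of $k$.

Every set $\mathcal F\subseteq\mathcal P$ of size $n-|K|$ that contains all probes gives a generic arrangement: add to $K$ one frame for each member of $\mathcal F$. The logarithm of the number of these sets is at least
$$(n-3|K|)\log\frac{|\mathcal P|-2|K|}n\ge(1-o(1))\Phi .$$

*Reconstruction.* We recover $\mathcal F$ from the abstract algebra $A$ and a small amount of extra data.

1. Specify the $e_k$ for $k\in K_0$, in at most $3^{dn}$ ways. Apply Lemma 7.2 to $K_0$ and its span $V_0$. Each $I_j$ is a line, from which the sign of $(**)$ at $\ell_j$ can be read. This sign is positive exactly for $j\in K$. So the span $V$ of the $e_k$, $k\in K$, is determined. It is generated by $V_0$ and those $u\notin V_0$ for which $I_{V_0}(u)$ is a line with positive sign.

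2. Apply Lemma 7.2 to $K$. The maximal spaces among the $I_V(u)$, $u\notin V$, are the $I_j$, $j\notin K$. So the set of these spaces is determined.

3. Let $(\xi_k)$ be the basis of $V^*$ dual to $(e_k)$. Specify $\xi_k$ for $k\in K_0$ and for the representatives, in at most $3^{13d|K|}$ ways.

4. For every other $k$, specify the two spaces $I_j$ that belong to its probes, in at most $n^2$ ways. Contracting $I_j$ with all $\xi_s$, $s\in J_k$, gives a hyperplane in $V'=\bigcap_{s\in J_k}\ker\xi_s$. Its equation is
$$\sum_{t\in K\setminus J_k}\chi(J_k+t+j)\,\xi_t=0 .$$
The two equations differ by $\pm2\xi_k$. This leaves at most $9$ possibilities for $\xi_k|_{V'}$, and at most $3^d$ for $\xi_k$.

The basis $(e_k)$ of $V$ is now known, so each $I_j$ gives its sign vector up to a global sign. That sign is fixed by the entry at $J_0+b_+$, which is constant on $\mathcal P$. Thus $\mathcal F$ is determined.

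The logarithm of the number of choices made is $O(dn)+O(|K|\log n)=o(\Phi)$, which proves the proposition. ∎

Propositions 5.1, 6.1 and 7.3, together with Lemma 5.2, prove Theorem 1.5.

Some questions remain open. We have not determined the constant in the term $\Theta(n^2\log n)$. We do not know which algebras $H^*(C_{\mathcal B};\mathbb Q)$ belong to smooth varieties when $b_1$ of the compactification is unrestricted. Theorem 1.2 also does not classify the algebras up to arbitrary isomorphism across all lattices, a problem that contains the isomorphism problem for Orlik–Solomon algebras.
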